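\documentclass[11pt]{article}
\usepackage{jheppub}
\usepackage{amsmath,amssymb}

\newcommand{\D}{\Delta}
\newcommand{\w}{\omega}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\hf}{\tfrac12}
\newcommand{\F}{{}_2F_1}

\title{Bulk reconstruction and Bogoliubov transformations in AdS$_{d+1}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{A free scalar field in anti-de Sitter space can be expanded in global modes or in the modes of two complementary AdS-Rindler wedges. We compute the Bogoliubov transformation between the two expansions in closed form. The result holds in every dimension, for every mode, for every scaling dimension above the unitarity bound, and for the wedge of a spherical cap of any size. Up to an explicit prefactor, each coefficient is a single finite sum of products of Racah, Meixner--Pollaczek and Wilson polynomials. We also write the boundary representation of the field as a convergent series of compactly supported smearing integrals, and show that its global and AdS-Rindler forms are related term by term by a conformal transformation.}

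\begin{document}
\maketitle

\section{Introduction}

In the AdS/CFT correspondence \cite{Maldacena}, a free scalar field $\phi$ of mass squared $\D(\D-d)$ in AdS$_{d+1}$ is dual, at large $N$, to a generalised free field $\cO$ of dimension $\D$. The two are connected by the extrapolate dictionary \cite{BDHM}
\begin{equation}\label{dict}
\cO(x)=\lim_{z\to0}z^{-\D}\phi(z,x)\,,
\end{equation}
where $z$ is a coordinate that vanishes at the boundary. Bulk reconstruction inverts this relation and expresses $\phi$ as an integral of $\cO$ against a smearing function \cite{HKLL1,HKLL2}.

The construction starts from a mode expansion, so it depends on a chart. The global chart covers the whole spacetime, while an AdS-Rindler chart covers the causal wedge of a spherical cap on the boundary. One would like to know how the two boundary representations of the field are related, and also how the two sets of creation and annihilation operators are related.

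Dey and Kajuri \cite{DK} studied both questions in AdS$_2$. They showed that the two smearing functions are related by a conformal map. They also gave the Bogoliubov coefficients, in closed form for a massless field and as an infinite series for a massive one, and asked whether these can be computed in higher dimensions. Higher dimensions are harder because of evanescent modes, which make the integral defining the AdS-Rindler smearing function diverge \cite{HKLL2,LR}, although it can be given a distributional meaning \cite{Morrison}.

The Bogoliubov coefficients are needed to compute the bulk entanglement entropy of excited states, and several cases have been worked out for that purpose. Belin, Iqbal and Lokhande \cite{BIL} obtained them for the lowest scalar mode in AdS$_3$ by matching boundary values, an idea that we will also use. Colin-Ellerin and Lin \cite{CL} treated the lowest scalar mode in higher dimensions, and the lowest photon and graviton modes appear in \cite{CL,CLP}. In AdS$_3$, Chowdhury, David, Dutta and Mukherjee \cite{CDDM} computed several low-lying descendants and observed that, for short intervals, their coefficients are proportional to those of the primary. Holomorphic descendants are studied further in \cite{vectors,DDE}. For a general mode in AdS$_3$, Sugishita and Terashima \cite{ST} wrote the coefficients as a double integral and estimated it by stationary phase. We are not aware of an evaluation for general modes in general dimension.

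In this paper we answer both questions for all $d\ge2$, all $\D>(d-2)/2$, and a cap of any half-angle $0<\theta_0<\pi$ on a slice of constant global time. We slice AdS$_{d+1}$ by AdS$_2\times S^{d-2}$, as is done in the study of conformal defects \cite{ADFK,Billo}. This turns $\phi$ into a tower of AdS$_2$ fields, and turns the AdS-Rindler wedge into the same AdS$_2$ wedge for every member of the tower.

The first result is the series \eqref{series} for the bulk field. Each of its terms is an explicit local boundary operator, smeared over a compact real time interval, and is the same operator in the global and AdS-Rindler charts. Any given finite-energy matrix element involves only finitely many terms. For smeared fields the error falls faster than any power of the cutoff.

The second and main result is the complete Bogoliubov transformation, given in \eqref{bog}--\eqref{Q}. We verify that it is canonical and invertible. We also deduce from it the short-distance scaling of \cite{CDDM} for all modes in all dimensions, together with its first correction.

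The special functions that we meet have a history in representation theory. Meixner--Pollaczek polynomials connect the elliptic and hyperbolic bases of the $SL(2,\mathbb R)$ discrete series \cite{KV}. Racah and Wilson polynomials connect separable bases on spheres and hyperboloids \cite{Koornwinder} and are recoupling coefficients of $su(1,1)$ \cite{Groenevelt}. The decomposition of scalar lowest-weight representations under a subgroup such as $SO(1,1)\times SO(1,d-1)$ leads to multivariate Meixner--Pollaczek polynomials \cite{Zhang,FW}, and our two-variable polynomials are orthogonal for a weight of that type. We derive directly the identities that we need, and take the definitions and orthogonality relations of the one-variable polynomials from \cite{KLS}.

Section \ref{sec:two} collects what we need from AdS$_2$. In section \ref{sec:equiv} we construct the tower and prove the equivalence of the boundary representations. The Bogoliubov coefficients are derived in section \ref{sec:bog}, and section \ref{sec:disc} discusses what remains open. Appendix \ref{app:norm} lists the normalisation constants, and appendix \ref{app:id} proves two hypergeometric identities.

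%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Smearing functions and mode expansions in AdS$_2$}\label{sec:two}

This section is preparatory. The smearing functions are those of \cite{HKLL1,DK}, and the Fourier transform below is a form of the $SL(2,\mathbb R)$ result just mentioned. We need both for an arbitrary dimension $h>0$ and a wedge of arbitrary size.

We embed AdS$_2$ in $\mathbb R^{2,1}$, with signature $(-,-,+)$. The global coordinates are
\begin{equation}
Y=(Y^{-1},Y^0,Y^1)=\frac{(\cos\tau,\sin\tau,\cos\vartheta)}{\sin\vartheta}\,,\qquad 0<\vartheta<\pi\,.
\end{equation}
Introduce boosted components $\tilde Y$ through
\begin{equation}\label{boost}
Y^{-1}=\frac{\tilde Y^{-1}+\cos\theta_0\,\tilde Y^1}{\sin\theta_0}\,,\qquad Y^0=\tilde Y^0\,,\qquad
Y^{1}=\frac{\cos\theta_0\,\tilde Y^{-1}+\tilde Y^1}{\sin\theta_0}\,.
\end{equation}
The right ($+$) and left ($-$) wedges are parametrised by
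\begin{equation}
\tilde Y=\frac1\zeta\Big(1,\ \sqrt{1-\zeta^2}\sinh\eta,\ \pm\sqrt{1-\zeta^2}\cosh\eta\Big)\,,\qquad 0<\zeta<1\,.
\end{equation}
The wedge of \cite{DK} has $\theta_0=\pi/2$. The right wedge meets the boundary $\vartheta=0$ in the interval $|\tau|<\theta_0$, on which
\begin{equation}\label{bdymap}
e^{i\tau}=\frac{\cosh\frac{\eta+i\theta_0}2}{\cosh\frac{\eta-i\theta_0}2}\,,\qquad
\frac{d\tau}{d\eta}=\frac{\sin\theta_0}{\cosh\eta+\cos\theta_0}=\lim_{\zeta\to0}\frac{\sin\vartheta}{\zeta}\,.
\end{equation}

For a field of mass squared $h(h-1)$, the global modes are
\begin{equation}
U^h_p=e^{-i(h+p)\tau}\sin^h\!\vartheta\;\hat C^h_p(\cos\vartheta)\,,\qquad p=0,1,2,\dots
\end{equation}
Here $\hat C^h_p$ is the Gegenbauer polynomial normalised by $\hat C^h_p(1)=1$. For $\vartheta<\pi/2$ it can be written as
\begin{equation}\label{geg}
\hat C^h_p(\cos\vartheta)=\F\big(-\tfrac p2,\tfrac p2+h;h+\hf;\sin^2\vartheta\big)\,.
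\end{equation}
The AdS-Rindler modes are $e^{-i\w\eta}\psi^h_\w$, where
\begin{equation}\label{psi2}
\psi^h_\w=\sinh^h\!\chi\;\F\big(\tfrac{h+i\w}2,\tfrac{h-i\w}2;h+\hf;-\sinh^2\chi\big)\,,\qquad \zeta=\tanh\chi\,.
\end{equation}
In the global frame the boundary value of $U^h_p$ is $e^{-i(h+p)\tau}$. In the AdS-Rindler frame it is
\begin{equation}\label{ehp}
e^h_p(\eta)=\lim_{\zeta\to0}\zeta^{-h}U^h_p=\Big(\frac{d\tau}{d\eta}\Big)^he^{-i(h+p)\tau}
=\Big(\frac{\sin\theta_0}2\Big)^h\,\frac{\cosh^p\frac{\eta-i\theta_0}2}{\cosh^{2h+p}\frac{\eta+i\theta_0}2}\,.
\end{equation}

With $c_h=2^{h-1}\Gamma(h+\hf)/(\sqrt\pi\,\Gamma(h))$, the two smearing functions are
\begin{align}
K_h(Y;\tau')&=c_h\Big(\frac{\cos(\tau-\tau')-\cos\vartheta}{\sin\vartheta}\Big)^{h-1}\Theta\big(\vartheta-|\tau-\tau'|\big)\,,\\
\tilde K_h(Y;\eta')&=c_h\Big(\frac{1-\sqrt{1-\zeta^2}\cosh(\eta-\eta')}{\zeta}\Big)^{h-1}\Theta\big(\tanh^{-1}\zeta-|\eta-\eta'|\big)\,.
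\end{align}
The large brackets are $-Y\cdot P$ and $-\tilde Y\cdot\tilde P$, where $P=(\cos\tau',\sin\tau',1)$ and $\tilde P=(1,\sinh\eta',\cosh\eta')$. The boost \eqref{boost} sends $\tilde P$ to $(d\eta'/d\tau')P$, and both step functions select the interval between the two light rays from $Y$. Hence $\tilde K_h=(d\eta'/d\tau')^{h-1}K_h$, and in the right wedge
\begin{equation}\label{smear2}
U^h_p(Y)=\int d\tau'\,K_h(Y;\tau')\,e^{-i(h+p)\tau'}=\int d\eta'\,\tilde K_h(Y;\eta')\,e^h_p(\eta')\,.
\end{equation}
The first equality is the Dirichlet--Mehler integral for Gegenbauer polynomials, which holds for all $h>0$.

Next we compute $I^h_p(\w)=\int d\eta\,e^{i\w\eta}e^h_p(\eta)$. Because $\theta_0<\pi$, the contour can be moved to $\eta=t-i\theta_0$ with $t$ real. Putting $v=e^t/(1+e^t)$ gives an Euler integral:
\begin{align}\label{Ihp}
I^h_p(\w)&=e^{\theta_0\w}(2\sin\theta_0)^he^{ip\theta_0}\int_0^1dv\,v^{h+i\w-1}(1-v)^{h-i\w-1}\big(1-(1-e^{-2i\theta_0})v\big)^p\nonumber\\
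&=e^{\theta_0\w}(2\sin\theta_0)^h\,\frac{p!\,|\Gamma(h+i\w)|^2}{\Gamma(2h+p)}\,P^{(h)}_p(\w;\theta_0)\,,
\end{align}
where
\begin{equation}\label{MP}
P^{(h)}_p(\w;\theta_0)=\frac{(2h)_p}{p!}\,e^{ip\theta_0}\,\F\big(-p,h+i\w;2h;1-e^{-2i\theta_0}\big)
\end{equation}
is the Meixner--Pollaczek polynomial. It is real, and the functions
\begin{equation}\label{sP}
\sP^h_p(\w)=\sqrt{\frac{p!}{2\pi\,\Gamma(2h+p)}}\;(2\sin\theta_0)^h\,e^{(\theta_0-\frac\pi2)\w}\,|\Gamma(h+i\w)|\,P^{(h)}_p(\w;\theta_0)
\end{equation}
are orthonormal on $\mathbb R$ \cite{KLS}. They are complete because the weight decays exponentially.

It remains to pass from the boundary to the bulk. Let $Z=Y^{-1}+iY^0$, so that $\zeta Z=(1+\sqrt{1-\zeta^2}\cosh(\eta+i\theta_0))/\sin\theta_0$. The mode $U^h_p$ is $Z^{-h}$ times a polynomial in $Y^1/Z$ and $\bar Z/Z$. Therefore $\zeta^{-h}U^h_p$ is smooth in $\zeta^2\in[0,1)$ and decays like $e^{-h|\eta|}$, along with all its derivatives. The Fourier transform of $U^h_p$ in $\eta$ then solves the radial equation and is $\zeta^h$ times a smooth function of $\zeta^2$. Up to a constant, the only such solution is $\psi^h_\w$, and the constant can be read off at $\zeta=0$. This gives
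\begin{equation}\label{exp2}
U^h_p=\int_{-\infty}^\infty\frac{d\w}{2\pi}\,I^h_p(\w)\,e^{-i\w\eta}\,\psi^h_\w\,.
\end{equation}
With the norms \eqref{norm2}, the coefficients of the positive and negative frequency modes are
\begin{equation}\label{bog2}
\alpha^R_p(\w)=\frac{\sP^h_p(\w)}{\sqrt{1-e^{-2\pi\w}}}\,,\qquad \beta^R_p(\w)=\frac{\sP^h_p(-\w)}{\sqrt{e^{2\pi\w}-1}}\,,\qquad \w>0\,.
\end{equation}
So no infinite series is needed for a massive field in AdS$_2$.\footnote{For $h=1$ and $\theta_0=\pi/2$ one finds $\alpha^R_p=i^p\sqrt{(p+1)\w}\;e^{\pi\w/2}\,\F(-p,1+i\w;2;2)/\sinh\pi\w$. For odd $p$, the hypergeometric and thermal factors agree up to a sign with the massless formula of \cite{DK}, but the power-law prefactor differs. Ours gives $\int_0^\infty d\w\,[(\alpha^R_p)^2-(\beta^R_p)^2]=\hf$, as it must for one of two symmetric wedges.}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
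\section{Equivalence of boundary representations in AdS$_{d+1}$}\label{sec:equiv}

We now take $d\ge2$. Let $y$ be a unit vector on $S^{d-2}$, and let $S_{jm}(y)$ be real orthonormal harmonics of degree $j$. For $d=2$ this means $y=\pm1$ and $j=0,1$. The following abbreviations will be used throughout:
\begin{equation}\label{param}
\begin{gathered}
\mu=\D-\tfrac d2+1>0\,,\qquad \gamma=j+\tfrac d2-1\ge0\,,\\
h_k=\D+j+2k=\mu+\gamma+2k\,,\qquad s=h_0+\hf\,.
\end{gathered}
\end{equation}

The global coordinates are defined by
\begin{equation}
X^{-1}+iX^0=\frac{e^{i\tau}}{\cos\rho}\,,\qquad X^1=\tan\rho\cos\theta\,,\qquad X^a=\tan\rho\sin\theta\;y^a\quad(a=2,\dots,d)\,.
\end{equation}
A global mode has radial number $n\ge0$ and angular momentum $\ell\ge j$. We set
\begin{equation}
L=\ell-j\,,\qquad M=2n+L\,,
\end{equation}
so that its energy is $E=\D+2n+\ell=h_0+M$. Suppressing the labels $j,m$, the normalised mode is
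\begin{equation}\label{fmode}
f_{nL}=\cN_{nL}\,e^{-iE\tau}\cos^\D\!\rho\,\sin^\ell\!\rho\;\F(-n,n+\ell+\D;\mu;\cos^2\rho)\,\sin^j\!\theta\;\hat C^\gamma_L(\cos\theta)\,S_{jm}(y)\,,
\end{equation}
with $\cN_{nL}$ given in \eqref{normN}. The field is $\phi=\sum(a_{nL}f_{nL}+\text{h.c.})$.

For the AdS-Rindler chart we apply \eqref{boost} to the first three components of $X$ and put
\begin{equation}\label{rcoord}
(\tilde X^{-1},\tilde X^0,\tilde X^1,X^a)=\frac1z\Big(\cosh\chi,\ \sqrt{1-z^2}\sinh\eta,\ \pm\sqrt{1-z^2}\cosh\eta,\ \sinh\chi\;y^a\Big)\,.
\end{equation}
The metric becomes
\begin{equation}
ds^2=\frac1{z^2}\Big(-(1-z^2)\,d\eta^2+\frac{dz^2}{1-z^2}+d\chi^2+\sinh^2\!\chi\,d\Omega_{d-2}^2\Big)\,.
\end{equation}
The boundary $\mathbb R\times H^{d-1}$ of the right wedge is conformal to the causal diamond of the cap $\theta<\theta_0$, $\tau=0$. We write $\cO=\lim\cos^{-\D}\!\rho\;\phi$ and $\tilde\cO=\lim z^{-\D}\phi$ for the boundary operator in the two frames.

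Both charts fit into the slicing
\begin{equation}\label{slicing}
\begin{gathered}
(X^{-1},X^0,X^1)=\cosh u\;Y\,,\qquad X^a=\sinh u\;y^a\,,\\
ds^2=\cosh^2\!u\,ds^2_{\mathrm{AdS}_2}+du^2+\sinh^2\!u\,d\Omega^2_{d-2}\,.
\end{gathered}
\end{equation}
The points $X$ and $Y$ have the same $\tau$ and the same $\eta$, while
\begin{equation}\label{dictY}
\cos\vartheta=\sin\rho\cos\theta\,,\qquad \zeta=\frac{\sqrt{z^2+\sinh^2\chi}}{\cosh\chi}\,,\qquad \sinh u=\tan\rho\sin\theta=\frac{\sinh\chi}z\,.
\end{equation}
In particular, $X$ lies in the right wedge exactly when $Y$ does.

A product $g(u)\,S_{jm}(y)\,U^h_p(Y)$ solves the Klein--Gordon equation if
\begin{equation}
g''+\big(2\tanh u+(d-2)\coth u\big)g'+\Big(\frac{h(h-1)}{\cosh^2u}-\frac{j(j+d-3)}{\sinh^2u}\Big)g=\D(\D-d)\,g\,.
\end{equation}
This is a hypergeometric equation in $\cosh^{-2}u$. For $h=h_k$ it has a Jacobi polynomial solution, which gives the tower modes
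\begin{equation}\label{tower}
\Phi_{kp}=g_{kj}(u)\,S_{jm}(y)\,U^{h_k}_p(Y)\,,\qquad g_{kj}=\frac{\tanh^ju}{\cosh^\D u}\,\F\big(-k,k+s-1;\mu;\cosh^{-2}u\big)\,.
\end{equation}
They are mutually orthogonal in the Klein--Gordon product, with the norms $B_{kp}$ of \eqref{normB}. Their boundary values are
\begin{equation}\label{towerbdy}
\cos^{-\D}\!\rho\;\Phi_{kp}\to\frac{S_{jm}}{\sin^\D\theta}\,U^{h_k}_p\Big|_{\vartheta=\theta}\,,\qquad
z^{-\D}\,\Phi_{kp}\to\frac{S_{jm}}{\sinh^\D\chi}\,U^{h_k}_p\Big|_{\zeta=\tanh\chi}\,.
\end{equation}

Let us relate these modes to the global ones. Using \eqref{dictY} and $\sin\vartheta=\cosh u\cos\rho$, one sees that $\Phi_{k,M-2k}$ is $e^{-iE\tau}\cos^\D\!\rho$ times a polynomial in the components of $\sin\rho\,(\cos\theta,\sin\theta\,y)$. Expand this polynomial in harmonics on $S^{d-1}$. Each term is $\sin^\ell\!\rho$ times a polynomial in $\cos^2\rho$ and gives a solution of the wave equation, so it yields a multiple of a global mode of energy $E$. For fixed $j,m,M$ there are $\lfloor M/2\rfloor+1$ modes of each kind. The two sets therefore span the same space, and we can write
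\begin{equation}\label{fPhi}
f_{nL}=\cN_{nL}\sum_{k=0}^{\lfloor M/2\rfloor}R_k\,\Phi_{k,M-2k}\,.
\end{equation}
In particular the tower modes are complete.

To find $R_k$ we take boundary values and use \eqref{geg}. With $\sigma=\sin^2\theta$, $A=-\frac M2$ and $B=h_0+\frac M2$, this gives
\begin{equation}\label{Rdef}
\F\big(-\tfrac L2,\tfrac L2+\gamma;\gamma+\hf;\sigma\big)=\sum_kR_k\,\sigma^k\,\F(A+k,B+k;s+2k;\sigma)\,.
\end{equation}
Appendix \ref{app:id} shows that a formal power series $\sum_l t_l\sigma^l$ has a unique expansion in the functions on the right, and that the $k$th coefficient is
\begin{equation}\label{invert}
\sum_{l=0}^k(-1)^{k-l}\,\frac{(A+l)_{k-l}\,(B+l)_{k-l}}{(k-l)!\,(s+k+l-1)_{k-l}}\;t_l\,.
\end{equation}
Applied to \eqref{Rdef}, this yields a Racah polynomial:
\begin{equation}\label{racah}
\begin{gathered}
R_k=\frac{(-1)^k\,(-\frac M2)_k\,(h_0+\frac M2)_k}{k!\,(s+k-1)_k}\,\mathcal R_k\,,\\
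\mathcal R_k={}_4F_3\bigg(\begin{matrix}-k,\ k+s-1,\ -\frac L2,\ \frac L2+\gamma\\[2pt] \gamma+\hf,\ -\frac M2,\ h_0+\frac M2\end{matrix};1\bigg)\,.
\end{gathered}
\end{equation}
The series stops at order $k\le M/2$, so no denominator vanishes. Since \eqref{fPhi} connects two orthogonal bases, the numbers
\begin{equation}\label{rnk}
r_{nk}=\cN_{nL}\,R_k\,B_{k,M-2k}\,,\qquad L=M-2n\,,
\end{equation}
form a real orthogonal matrix for each $M$.

The same inversion formula isolates one member of the tower from the boundary operator. Define local operators on the central line $\theta=\chi=0$ of the diamond by the Taylor expansions
\begin{equation}
\int dy\,S_{jm}\,\cO\sim\sum_{l\ge0}\cO^{[l]}_{jm}(\tau)\sin^{j+2l}\theta\,,\qquad
\int dy\,S_{jm}\,\tilde\cO\sim\sum_{l\ge0}\tilde\cO^{[l]}_{jm}(\eta)\sinh^{j+2l}\chi\,,
\end{equation}
and form the combinations
\begin{align}
\cO_{kjm}(\tau)&=\sum_{l=0}^k(-1)^{k-l}\,\frac{\big(\frac{h_0+i\partial_\tau}2+l\big)_{k-l}\big(\frac{h_0-i\partial_\tau}2+l\big)_{k-l}}{(k-l)!\,(s+k+l-1)_{k-l}}\;\cO^{[l]}_{jm}(\tau)\,,\label{Og}\\
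\tilde\cO_{kjm}(\eta)&=\sum_{l=0}^k\frac{\big(\frac{h_0+\partial_\eta}2+l\big)_{k-l}\big(\frac{h_0-\partial_\eta}2+l\big)_{k-l}}{(k-l)!\,(s+k+l-1)_{k-l}}\;\tilde\cO^{[l]}_{jm}(\eta)\,.\label{Or}
\end{align}
Each contains at most $j+2k$ derivatives of the boundary operator.

Consider the contribution of a mode $\Phi_{k'p}$ to these operators. In the global frame, its boundary value is $e^{-iE\tau}\sin^j\!\theta\,S_{jm}$ times the $k'$th function on the right of \eqref{Rdef}, with $A,B=(h_0\mp E)/2$. By \eqref{invert} it contributes $\delta_{kk'}\,e^{-i(h_k+p)\tau}$ to \eqref{Og}. In the AdS-Rindler frame we use \eqref{towerbdy}, \eqref{exp2} and \eqref{psi2}. Each Fourier component then contains $(-1)^{k'}$ times the same function, now with $\sigma=-\sinh^2\chi$ and $A,B=(h_0\mp i\w)/2$. The mode therefore contributes $\delta_{kk'}\,e^{h_k}_p(\eta)$ to \eqref{Or}. Comparing with \eqref{ehp}, we obtain the transformation law
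\begin{equation}
\tilde\cO_{kjm}(\eta)=\Big(\frac{d\tau}{d\eta}\Big)^{h_k}\cO_{kjm}(\tau)\,.
\end{equation}

We can now apply \eqref{smear2} to each member of the tower. For $X$ in the right wedge and an integer cutoff $\Lambda\ge0$, we arrive at
\begin{equation}\label{series}
\begin{aligned}
\phi_\Lambda(X)&\equiv\sum_{j+2k\le\Lambda}\sum_m g_{kj}(u)\,S_{jm}(y)\int d\eta'\,\tilde K_{h_k}(Y;\eta')\,\tilde\cO_{kjm}(\eta')\\
&=\sum_{j+2k\le\Lambda}\sum_m g_{kj}(u)\,S_{jm}(y)\int d\tau'\,K_{h_k}(Y;\tau')\,\cO_{kjm}(\tau')\,.
\end{aligned}
\end{equation}
The two lines agree term by term. Each is exactly the part of $\phi$ built from the tower modes with $j+2k\le\Lambda$.

Finally we remove the cutoff. By \eqref{fPhi}, the retained modes span a space that contains every global mode with $2n+\ell\le\Lambda$. Hence $\phi_\Lambda$ and $\phi$ have identical matrix elements between Fock states made of such particles. For a real test function $w$ supported in the wedge, write $\phi(w)=a(\xi)+a^\dagger(\xi)$, with $\xi$ a one-particle vector. Then $\phi(w)-\phi_\Lambda(w)$ has the same form, with $\xi$ replaced by its orthogonal projection onto a subspace of energies at least $\D+\Lambda+1$. Multiplying $\xi$ by the energy amounts to differentiating $w$ in $\tau$. For a unit vector $\Xi$ with at most $q$ particles, and every integer $r\ge0$, it follows that
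\begin{equation}\label{error}
\big\|\big(\phi(w)-\phi_\Lambda(w)\big)\,\Xi\big\|\le\frac{2\sqrt{q+1}}{(\D+\Lambda+1)^r}\,\big\|\phi(\partial_\tau^rw)|0\rangle\big\|\,.
\end{equation}
Thus $\phi_\Lambda$ converges to $\phi$, and the conformal equivalence found in \cite{DK} holds term by term in every dimension. This is consistent with the divergence of the usual smearing function. The number of derivatives in \eqref{series} grows with $\Lambda$, so the operators can converge without the kernels tending to a function.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Bogoliubov coefficients for all global modes}\label{sec:bog}

We begin with the standard AdS-Rindler modes (see for example \cite{ST}). For $\lambda>0$ define
\begin{equation}
G(\w,\lambda)=\Big|\Gamma\Big(\frac{\mu+i\w+i\lambda}2\Big)\Gamma\Big(\frac{\mu+i\w-i\lambda}2\Big)\Big|\,,\qquad J(\lambda)=\Big|\frac{\Gamma(\gamma+i\lambda)}{\Gamma(i\lambda)}\Big|\,.
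\end{equation}
The delta-normalised harmonics on $H^{d-1}$ are
\begin{equation}\label{H}
H_\lambda=\frac{2^{\frac12-\gamma}J}{\Gamma(\gamma+\hf)}\,\sinh^j\!\chi\;\varphi_\lambda(\chi)\,S_{jm}(y)\,,\qquad
\varphi_\lambda=\F\big(\tfrac{\gamma+i\lambda}2,\tfrac{\gamma-i\lambda}2;\gamma+\hf;-\sinh^2\chi\big)\,.
\end{equation}
In either wedge, the normalised modes of frequency $\w>0$ are
\begin{equation}\label{vmode}
\begin{gathered}
v_{\w\lambda}=\frac{G\sqrt{\sinh\pi\w}}{2\pi\,\Gamma(\mu)}\;e^{-i\w\eta}\,\psi_{\w\lambda}(z)\,H_\lambda\,,\\
\psi_{\w\lambda}=z^\D(1-z^2)^{\frac{i\w}2}\,\F\big(\tfrac{\mu+i\w+i\lambda}2,\tfrac{\mu+i\w-i\lambda}2;\mu;z^2\big)\,.
\end{gathered}
\end{equation}
The radial function is real and even in $\w$. The labels $j,m$ are common to the two charts, so we define the Bogoliubov coefficients by
\begin{equation}\label{bogdef}
f_{nL}\Big|_{R,L}=\int_0^\infty d\w\int_0^\infty d\lambda\,\Big(\alpha^{R,L}_{nL}(\w,\lambda)\,v_{\w\lambda}+\beta^{R,L}_{nL}(\w,\lambda)\,v^*_{\w\lambda}\Big)\,,
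\end{equation}
where the superscript names the wedge. Equivalently, the AdS-Rindler annihilation operators in either wedge are $b_{\w\lambda}=\sum_{n,L}(\alpha_{nL}\,a_{nL}+\beta^*_{nL}\,a_{nL}^\dagger)$.

We first show that the expansion \eqref{bogdef} exists and is fixed by boundary values. Let $Z=X^{-1}+iX^0$. From \eqref{fmode}, $f_{nL}$ is $Z^{-\D}$ times a polynomial in $\bar Z/Z$, $Z^{-2}$ and $X^i/Z$ with $i=1,\dots,d$. Since $|Z|^2=1+\sum_i(X^i)^2$, the modulus $|Z|$ bounds every component of $X$. By \eqref{boost} and \eqref{rcoord}, we then have $z|Z|\ge c\,(\cosh\chi+\cosh\eta)$ on any range $0\le z\le z_0<1$, for some $c>0$. It follows that $z^{-\D}f_{nL}$ is smooth in $z^2$ down to $z=0$, and that
\begin{equation}
z^{-\D}f_{nL}=O\big((\cosh\chi+\cosh\eta)^{-\D}\big)\,.
\end{equation}
The same bound holds for all derivatives in $z^2$, in $\eta$ and along Killing vectors of $H^{d-1}$.

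The harmonics are $O\big((1+\chi)e^{-(d-2)\chi/2}\big)$, and the volume element grows like $e^{(d-2)\chi}$. For $\D>(d-2)/2$, the Fourier transform of $f_{nL}$ on $\mathbb R\times H^{d-1}$ at fixed $z$ therefore converges absolutely. Integration by parts shows that it decays faster than any power of $\w$ and $\lambda$, so that Fourier inversion holds pointwise. It also shows that the transform solves the radial equation. The second radial solution behaves like $z^\D(z^2)^{1-\mu}$, or like $z^\D\log z$ when $\mu=1$, and is excluded by smoothness in $z^2$. We conclude that, in the right wedge,
\begin{equation}\label{Fhat}
f_{nL}=\int_{-\infty}^\infty d\w\int_0^\infty d\lambda\;\hat f_{nL}(\w,\lambda)\,e^{-i\w\eta}\,\psi_{\w\lambda}(z)\,H_\lambda\,,
\end{equation}
where $\hat f_{nL}$ is the Fourier transform of the boundary value. The integral converges absolutely at every point of the wedge, including the contribution of the evanescent region $\lambda>|\w|$.

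By \eqref{fPhi}, it is enough to find the transforms $\hat\Phi_{kp}$ of the tower modes. Equations \eqref{towerbdy} and \eqref{exp2} already give their dependence on $\w$:
\begin{equation}\label{halfway}
\lim_{z\to0}z^{-\D}\Phi_{kp}=S_{jm}\,\sinh^j\!\chi\int_{-\infty}^\infty\frac{d\w}{2\pi}\,I^{h_k}_p(\w)\,e^{-i\w\eta}\,\frac{\psi^{h_k}_\w}{\sinh^{h_0}\chi}\,.
\end{equation}
The last factor must be expanded in the $\varphi_\lambda$. We prove in appendix \ref{app:id} that
\begin{equation}\label{wilsonint}
\frac{\psi^{h_k}_\w}{\sinh^{h_0}\chi}=\frac{4^{\mu+2k-1}\,\Gamma(h_k+\hf)}{\pi\,\Gamma(\mu+k)\,\Gamma(\gamma+\hf)\,|\Gamma(h_k+i\w)|^2}\int_0^\infty d\lambda\,G^2J^2\,W_k(\w,\lambda)\,\varphi_\lambda(\chi)\,,
\end{equation}
where
\begin{equation}\label{W}
W_k(\w,\lambda)=(\gamma+\hf)_k\,\Big|\Big(\frac{h_0+i\w}2\Big)_k\Big|^2\,
{}_4F_3\bigg(\begin{matrix}-k,\ k+s-1,\ \frac{\gamma+i\lambda}2,\ \frac{\gamma-i\lambda}2\\[2pt] \gamma+\hf,\ \frac{h_0+i\w}2,\ \frac{h_0-i\w}2\end{matrix};1\bigg)\,.
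\end{equation}
This is the Wilson polynomial in the variable $\lambda^2/4$, with parameters
\begin{equation}\label{aparam}
(a_1,a_2,a_3,a_4)=\Big(\frac{\mu+i\w}2,\ \frac{\mu-i\w}2,\ \frac\gamma2,\ \frac{\gamma+1}2\Big)\,.
\end{equation}
By the duplication formula, the Wilson weight for these parameters is $4^{1-\gamma}\pi\,G^2J^2$. The orthogonality relation \cite{Wilson,KLS} then says that, for each real $\w$, the functions
\begin{equation}\label{sW}
\sW_k(\w,\lambda)=\sqrt{\frac{4^{\mu+2k-1}\,\Gamma(h_k+\hf)}{\pi\,k!\,(s+k-1)_k\,\Gamma(\mu+k)\,\Gamma(\gamma+k+\hf)}}\;\frac{G\,J\,W_k}{|\Gamma(h_k+i\w)|}
\end{equation}
are orthonormal on $\lambda>0$. They too are complete, because the weight decays exponentially.

We insert \eqref{wilsonint} into \eqref{halfway} and read off the coefficient of $e^{-i\w\eta}H_\lambda$. With \eqref{Ihp}, \eqref{sP}, \eqref{sW} and \eqref{normB}, it becomes
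\begin{align}\label{Phihat}
\hat\Phi_{kp}&=\frac{I^{h_k}_p(\w)}{2\pi}\;\frac{2^{\gamma-\frac12}\,4^{\mu+2k-1}\,\Gamma(h_k+\hf)}{\pi\,\Gamma(\mu+k)\,|\Gamma(h_k+i\w)|^2}\;G^2J\,W_k\nonumber\\
&=\frac{e^{\pi\w/2}\,G}{2\sqrt2\,\pi\,\Gamma(\mu)}\;B_{kp}\,\sP^{h_k}_p(\w)\,\sW_k(\w,\lambda)\,.
\end{align}
Summing over the tower with \eqref{fPhi} and \eqref{rnk} gives
\begin{equation}\label{Psi}
\hat f_{nL}=\frac{e^{\pi\w/2}\,G}{2\sqrt2\,\pi\,\Gamma(\mu)}\,\Psi_{nL}\,,\qquad
\Psi_{nL}(\w,\lambda)=\sum_{k=0}^{\lfloor M/2\rfloor}r_{nk}\,\sP^{h_k}_{M-2k}(\w)\,\sW_k(\w,\lambda)\,.
\end{equation}
The coefficients for the right wedge follow on dividing $\hat f_{nL}(\pm\w,\lambda)$ by the prefactor in \eqref{vmode}.

The reflection $X^1\to-X^1$ maps the left wedge for $\theta_0$ to the right wedge for $\pi-\theta_0$, and multiplies $f_{nL}$ by $(-1)^L$. Since $P^{(h)}_p(\w;\pi-\theta_0)=(-1)^pP^{(h)}_p(-\w;\theta_0)$ and $\sW_k$ is even in $\w$, the change of angle sends $\Psi_{nL}(\w,\lambda)$ to $(-1)^M\Psi_{nL}(-\w,\lambda)$. The two signs cancel. The complete set of coefficients is therefore
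\begin{equation}\label{bog}
\boxed{\begin{aligned}
\alpha^R_{nL}&=\frac{\Psi_{nL}(\w,\lambda)}{\sqrt{1-e^{-2\pi\w}}}\,,\qquad&\beta^R_{nL}&=\frac{\Psi_{nL}(-\w,\lambda)}{\sqrt{e^{2\pi\w}-1}}\,,\\
\alpha^L_{nL}&=\frac{\Psi_{nL}(-\w,\lambda)}{\sqrt{1-e^{-2\pi\w}}}\,,\qquad&\beta^L_{nL}&=\frac{\Psi_{nL}(\w,\lambda)}{\sqrt{e^{2\pi\w}-1}}\,.
\end{aligned}}
\end{equation}

To make $\Psi_{nL}$ explicit, we combine the first line of \eqref{Phihat} with \eqref{racah} and use
\begin{equation}
\frac{(M-2k)!}{\Gamma(2h_0+M+2k)}=\frac{M!}{\Gamma(2h_0+M)}\;\frac{16^{-k}}{(-\frac M2)_k\,(\frac{1-M}2)_k\,(h_0+\frac M2)_k\,(s+\frac M2)_k}\,.
\end{equation}
The outcome is
\begin{equation}\label{Psiexplicit}
\Psi_{nL}=\cN_{nL}\,\frac{2^{\gamma+2\mu-2}\,M!\,\Gamma(s)}{\pi\,\Gamma(2h_0+M)}\,(2\sin\theta_0)^{h_0}\,e^{(\theta_0-\frac\pi2)\w}\,G(\w,\lambda)\,J(\lambda)\,Q_{nL}(\w,\lambda)\,,
\end{equation}
where
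\begin{equation}\label{Q}
\boxed{\;Q_{nL}=\sum_{k=0}^{\lfloor M/2\rfloor}\frac{(-4\sin^2\theta_0)^k\,(s)_{2k}\;\mathcal R_k\;P^{(h_0+2k)}_{M-2k}(\w;\theta_0)\;W_k(\w,\lambda)}{k!\,(s+k-1)_k\,(\mu)_k\,(\frac{1-M}2)_k\,(s+\frac M2)_k}\,.\;}
\end{equation}
The three polynomials in the numerator are given in \eqref{racah}, \eqref{MP} and \eqref{W}, and $Q_{nL}$ is a real polynomial in $\w$ and $\lambda^2$. Equations \eqref{bog}--\eqref{Q} are our main result. They hold for all $d\ge2$, $\D>(d-2)/2$, $0<\theta_0<\pi$ and all $n,\ell,j,m$. The first few cases are
\begin{equation}\label{examples}
\begin{gathered}
Q_{00}=1\,,\qquad Q_{01}=2(h_0\cos\theta_0+\w\sin\theta_0)\,,\\
Q_{10}=P^{(h_0)}_2(\w;\theta_0)+\frac{T}{\mu}\,,\qquad Q_{02}=P^{(h_0)}_2(\w;\theta_0)-\frac{T}{(2\gamma+1)(h_0+1)}\,,
\end{gathered}
\end{equation}
with $T=\sin^2\!\theta_0\,\big[(2\gamma+1)(h_0^2+\w^2)-(2h_0+1)(\gamma^2+\lambda^2)\big]$.

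Let us verify that the transformation is canonical. We never imposed this, so it tests all the normalisations. The $\sW_k$ are an orthonormal basis in $\lambda$ for each $\w$, and the $\sP^{h_k}_p$ are one in $\w$ for each $k$. Their products are thus an orthonormal basis of $L^2(\mathbb R\times\mathbb R_+)$. Because $r_{nk}$ is an orthogonal matrix, so are the $\Psi_{nL}$. Summing over the two wedges, \eqref{bog} gives
\begin{equation}
\sum_{\text{wedges}}\int_0^\infty\! d\w\int_0^\infty\! d\lambda\,\big(\alpha_{nL}\alpha_{n'L'}-\beta_{nL}\beta_{n'L'}\big)=\int_{-\infty}^\infty\! d\w\int_0^\infty\! d\lambda\,\Psi_{nL}\Psi_{n'L'}=\delta_{nn'}\delta_{LL'}\,,
\end{equation}
while the sum of $\alpha_{nL}\beta_{n'L'}-\beta_{nL}\alpha_{n'L'}$ over the wedges vanishes identically. In terms of Unruh's combinations \cite{Unruh},
\begin{equation}
c_{\w\lambda}=\frac{b^R_{\w\lambda}-e^{-\pi\w}\,b^{L\dagger}_{\w\lambda}}{\sqrt{1-e^{-2\pi\w}}}\,,\qquad
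c_{-\w,\lambda}=\frac{b^L_{\w\lambda}-e^{-\pi\w}\,b^{R\dagger}_{\w\lambda}}{\sqrt{1-e^{-2\pi\w}}}\qquad(\w>0)\,,
\end{equation}
the transformation and its inverse read
\begin{equation}
c_{\w\lambda}=\sum_{n,L}\Psi_{nL}(\w,\lambda)\,a_{nL}\,,\qquad a_{nL}=\int_{-\infty}^\infty d\w\int_0^\infty d\lambda\,\Psi_{nL}(\w,\lambda)\,c_{\w\lambda}\,.
\end{equation}

In AdS$_3$ there is a second route, which evaluates the double integral of \cite{ST} directly. Let $\theta$, $\chi$ and $\lambda$ take both signs, and use the harmonics $e^{i\lambda\chi}/\sqrt{2\pi}$. On the boundary, $\tau\pm\theta$ depends on $\eta\pm\chi$ through the map \eqref{bdymap}. The global mode proportional to $e^{-i(\D+p+q)\tau+i(p-q)\theta}$ then has the boundary value
\begin{equation}
\sqrt{\frac{(\D)_p\,(\D)_q}{2\pi\,p!\,q!}}\;e^{\D/2}_p(\eta-\chi)\;e^{\D/2}_q(\eta+\chi)\,.
\end{equation}
Applying \eqref{Ihp} twice, we find
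\begin{equation}\label{ads3}
\Psi_{(p,q)}(\w,\lambda)=\frac1{\sqrt2}\,\sP^{\D/2}_p\Big(\frac{\w+\lambda}2\Big)\,\sP^{\D/2}_q\Big(\frac{\w-\lambda}2\Big)\,.
\end{equation}
This gives an independent check of \eqref{Q}. For $d=2$ and $j=0$, the polynomial $Q_{10}$ in \eqref{examples} simplifies to $\frac{2\D+1}\D\big[(\D\cos\theta_0+\w\sin\theta_0)^2-\lambda^2\sin^2\theta_0\big]$. Then \eqref{Psiexplicit} equals $\sqrt2\,\Psi_{(1,1)}$, where the $\sqrt2$ accounts for the restriction to $\lambda>0$.

We close this section with two consequences. For a small cap, the terms with $k\ge1$ in \eqref{Q} are $O(\theta_0^2)$. Expanding the remaining term with \eqref{MP}, at fixed quantum numbers, gives
\begin{equation}\label{scaling}
\frac{\Psi_{nL}(\w,\lambda)}{\Psi_{00}(\w,\lambda)}=\frac{\cN_{nL}}{\cN_{00}}\Big(1+\frac{M\,\w}{\D+j}\,\theta_0+O(\theta_0^2)\Big)\,,\qquad \Psi_{00}=O\big(\theta_0^{\D+j}\big)\,.
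\end{equation}
At leading order, every mode is thus proportional to the lowest mode with the same $j,m$. This is the scaling that was observed in \cite{CDDM} for low-lying states in AdS$_3$.

For a cap of any size, integrating $\Psi_{nL}^2$ over $\lambda$ gives the probability density of the boost energy $\w$ in the state $a^\dagger_{nL}|0\rangle$:
\begin{equation}\label{density}
\int_0^\infty d\lambda\,\Psi_{nL}(\w,\lambda)^2=\sum_{k=0}^{\lfloor M/2\rfloor}r_{nk}^2\;\sP^{h_k}_{M-2k}(\w)^2\,.
\end{equation}
It is a finite mixture of AdS$_2$ densities, with weights that do not depend on $\theta_0$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Discussions}\label{sec:disc}

We have extended both results of \cite{DK} to arbitrary dimension. The global and AdS-Rindler boundary representations agree term by term once they are organised by the AdS$_2$ tower, and the resulting series converges with the bound \eqref{error}. The Bogoliubov transformation splits into three changes of basis. Racah polynomials take the global modes to the tower, Meixner--Pollaczek polynomials take global energy to boost energy within each AdS$_2$ field, and Wilson polynomials take the tower to hyperbolic momentum. Only the middle step depends on the size of the cap.

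The series \eqref{series} uses the boundary operator and its derivatives only on a segment of one timelike line. That such data should determine the field is in the spirit of Borchers' timelike tube theorem \cite{Borchers}. Here the reconstruction is explicit and comes with an error estimate.

Our analysis is restricted to free scalars on a fixed background, so it does not address the finite $N$ questions raised in \cite{ST}. We have also not computed the coefficients for caps that are boosted relative to the global time slices. A natural next step is the corresponding formula for all photon and graviton modes, which would allow the entropy calculations of \cite{CL,CLP} to be repeated for general states.

\appendix
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Normalisation}\label{app:norm}

We use the Klein--Gordon product, and normalise discrete modes to $1$ and continuous modes to $\delta(\w-\w')\,\delta(\lambda-\lambda')$. All the discrete norms follow from the Gegenbauer and Jacobi integrals
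\begin{align}
\int_0^\pi d\vartheta\,\sin^{2h}\!\vartheta\;\hat C^h_p(\cos\vartheta)^2&=\frac{2^{2h-1}\,p!\,\Gamma(h+\hf)^2}{(p+h)\,\Gamma(p+2h)}\,,\label{gegint}\\
\int_0^1dx\,x^{\mu-1}(1-x)^b\,\F(-n,n+\mu+b;\mu;x)^2&=\frac{n!\,\Gamma(\mu)^2\,\Gamma(n+b+1)}{(2n+\mu+b)\,\Gamma(n+\mu)\,\Gamma(n+\mu+b)}\,.\label{jacint}
\end{align}

For the global modes, the radial measure is $2E\tan^{d-1}\!\rho\,d\rho$. Taking $x=\cos^2\rho$ and $b=L+\gamma$ gives
\begin{equation}\label{normN}
\cN_{nL}^2=\frac{\Gamma(n+\mu)\,\Gamma(n+L+h_0)}{n!\,\Gamma(\mu)^2\,\Gamma(n+L+\gamma+1)}\;\frac{(L+\gamma)\,\Gamma(L+2\gamma)}{2^{2\gamma-1}\,L!\,\Gamma(\gamma+\hf)^2}\,.
\end{equation}
When $L=\gamma=0$, the product $(L+\gamma)\Gamma(L+2\gamma)$ stands for $\lim_{\gamma\to0}\gamma\,\Gamma(2\gamma)=\hf$.

In the slicing \eqref{slicing}, the product factorises into the AdS$_2$ product and an integral with measure $\sinh^{d-2}\!u\,du\,dy$. With $x=\cosh^{-2}u$, the $u$ integral of $g_{kj}\,g_{k'j}$ is one half of a Jacobi orthogonality integral with $b=\gamma-\hf$. The tower modes are therefore orthogonal, and
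\begin{equation}\label{normB}
B_{kp}^2=(\Phi_{kp},\Phi_{kp})=\frac{2^{2h_k-1}\,p!\,k!\,(s+k-1)_k\,\Gamma(\mu)^2\,\Gamma(\gamma+k+\hf)\,\Gamma(h_k+\hf)}{\Gamma(2h_k+p)\,\Gamma(\mu+k)}\,.
\end{equation}
We take $\cN_{nL}$ and $B_{kp}$ positive.

For the continuous modes we use the fact that a real solution on a half-line, with asymptotic form $Ce^{i\w r}+\text{c.c.}$, has the norm $2\pi|C|^2\delta(\w-\w')$. The connection formulas for $\F$ give
\begin{equation}
|C|=\frac{2^{h-1}\,\Gamma(h+\hf)\,|\Gamma(i\w)|}{\sqrt\pi\,|\Gamma(h+i\w)|}\quad\text{for }\psi^h_\w\,,\qquad
|C|=\frac{\Gamma(\mu)\,|\Gamma(i\w)|}{G}\quad\text{for }\psi_{\w\lambda}\,,
\end{equation}
with $r=\chi$ and $r=\tanh^{-1}z$ respectively. Since $\sinh^\gamma\!\chi\;\varphi_\lambda=\psi^\gamma_\lambda$, the first of these yields \eqref{H}. The Klein--Gordon norm contains a further factor $2\w$, so a mode must be multiplied by $(4\pi\w|C|^2)^{-1/2}$. This yields \eqref{vmode}. In AdS$_2$, the normalised modes are
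\begin{equation}\label{norm2}
\sqrt{\frac{\Gamma(2h+p)}{p!}}\;\frac{U^h_p}{2^h\,\Gamma(h+\hf)}\,,\qquad
\frac{\sqrt{\sinh\pi\w}\;|\Gamma(h+i\w)|}{2^h\sqrt\pi\,\Gamma(h+\hf)}\;e^{-i\w\eta}\,\psi^h_\w\,.
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Two hypergeometric identities}\label{app:id}

We first prove \eqref{invert}. The function $\sigma^{k'}\F(A+k',B+k';s+2k';\sigma)$ starts at order $\sigma^{k'}$, so an expansion in these functions exists and is unique. It suffices to check that \eqref{invert} returns $\delta_{kk'}$ on each of them. This is clear for $k'>k$. For $q=k-k'\ge0$ and $s'=s+2k'$, inserting the Taylor coefficients in \eqref{invert} gives
\begin{equation}
\frac{(-1)^q\,(A+k')_q\,(B+k')_q}{q!\,(s'+q-1)_q}\;\F(-q,s'+q-1;s';1)\,.
\end{equation}
By the Chu--Vandermonde sum, the last factor is $(1-q)_q/(s')_q=\delta_{q0}$, as required.

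We now prove \eqref{wilsonint}. Take the parameters \eqref{aparam}, whose sum is $s$, and abbreviate
\begin{equation}
a_{12}=a_1+a_2\ \ \text{etc.}\,,\qquad [a]_l=\big(a+\tfrac{i\lambda}2\big)_l\big(a-\tfrac{i\lambda}2\big)_l\,.
\end{equation}
Wilson's integral \cite{Wilson} states that, for parameters with positive real parts,
\begin{equation}\label{wbeta}
\int_0^\infty\frac{d\lambda}{4\pi}\,\frac{\prod_{r=1}^4\Gamma(a_r+\frac{i\lambda}2)\,\Gamma(a_r-\frac{i\lambda}2)}{|\Gamma(i\lambda)|^2}=\frac{\prod_{r<r'}\Gamma(a_r+a_{r'})}{\Gamma(a_1+a_2+a_3+a_4)}\,.
\end{equation}
The case $\gamma=0$ follows by dominated convergence. With the duplication formula, this becomes
\begin{equation}\label{mass}
\int_0^\infty d\lambda\,G^2J^2=\frac{4^{1-\mu}\,\pi\,\Gamma(\mu)\,\Gamma(\gamma+\hf)\,|\Gamma(h_0+i\w)|^2}{\Gamma(s)}\,.
\end{equation}

Let $\langle\,\cdot\,\rangle$ be the normalised average with weight $G^2J^2$. Shifting $a_3$ and $a_4$ by integers in \eqref{wbeta} gives
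\begin{equation}\label{moments}
\big\langle[a_3]_q\,[a_4]_l\big\rangle=\frac{(a_{13})_q\,(a_{23})_q\,(a_{14})_l\,(a_{24})_l\,(a_{34})_{q+l}}{(s)_{q+l}}\,.
\end{equation}
Wilson polynomials are symmetric in their four parameters, so \eqref{W} can also be written as
\begin{equation}
W_k=(a_{14})_k(a_{24})_k(a_{34})_k\sum_{l=0}^k\frac{(-k)_l\,(k+s-1)_l\,[a_4]_l}{l!\,(a_{14})_l\,(a_{24})_l\,(a_{34})_l}\,.
\end{equation}
Averaging this against $[a_3]_q$ produces a balanced ${}_3F_2$, which the Pfaff--Saalsch\"utz formula evaluates:
\begin{equation}
{}_3F_2\bigg(\begin{matrix}-k,\ k+s-1,\ a_{34}+q\\ a_{34},\ s+q\end{matrix};1\bigg)=\frac{(a_{12})_k\,(-q)_k}{(a_{34})_k\,(s+q)_k}\,.
\end{equation}
Hence
\begin{equation}
\big\langle W_k\,[a_3]_q\big\rangle=(-q)_k\,(a_{12})_k(a_{14})_k(a_{24})_k\;\frac{(a_{13})_q\,(a_{23})_q\,(a_{34})_q}{(s)_{q+k}}\,.
\end{equation}

With $x=\sinh^2\chi<1$ we have $\varphi_\lambda=\sum_q[a_3]_q(-x)^q/(q!\,(a_{34})_q)$. This series can be averaged against $W_k$ term by term. Indeed $[a_3]_q\ge0$ and $|W_k|$ is bounded by a constant times $[a_4]_k$, so \eqref{moments} bounds the terms by a power of $q$ times $x^q$. Only $q\ge k$ contributes, and we find
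\begin{equation}
\langle W_k\,\varphi_\lambda\rangle=\frac{(a_{12})_k(a_{13})_k(a_{14})_k(a_{23})_k(a_{24})_k}{(s)_{2k}}\;x^k\,\F(a_{13}+k,a_{23}+k;s+2k;-x)\,.
\end{equation}
Here $a_{12}=\mu$, $a_{13}+k=\frac{h_k+i\w}2$ and $(a_{13})_k(a_{14})_k=4^{-k}(h_0+i\w)_{2k}$, and the factors with $a_2$ are the complex conjugates. Comparing with \eqref{psi2},
\begin{equation}
\langle W_k\,\varphi_\lambda\rangle=\frac{(\mu)_k\,|(h_0+i\w)_{2k}|^2}{16^k\,(s)_{2k}}\;\frac{\psi^{h_k}_\w}{\sinh^{h_0}\chi}\,.
\end{equation}
Multiplying by \eqref{mass} gives \eqref{wilsonint} for $\sinh\chi<1$. Both sides of \eqref{wilsonint} are analytic near the positive $\chi$ axis, because $\varphi_\lambda=O(e^{\lambda|\mathrm{Im}\,\chi|})$ locally uniformly there, while $G^2J^2$ is bounded by a power of $\lambda$ times $e^{-\pi\lambda}$ at large $\lambda$. The identity therefore holds for all $\chi>0$.

\end{document}
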